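\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\re}{{\mathbb{R}}}
\newcommand{\R}{{\mathbb{R}}^n}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{DE}{Definition}
\newtheorem{LEM}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Characterization of Nemytskii operators in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the Carath\'eodory functions $f(x,t)$ for which the operator $T_f(u):=f(\cdot,u(\cdot))$ takes $W^1_p(\Omega)$ to $W^1_q(\Omega)$, for $1<q\le p\le n$. For $p>n$ we characterize the bounded operators. The condition is the solvability of a Hamilton--Jacobi inequality. The same inequality decides whether $T_f$ is continuous, and whether a nonnegative integral functional is finite on $W^1_p$. We also prove that, if $W^m_p\not\subset L_\infty$, every local mapping of $W^m_p$ to itself is a Nemytskii operator, and that it is affine for $1+(1/p)<m<n/p$.
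\end{abstract}

\section{Introduction}

Our aim is to solve the acting problem for the general {\em Nemytskii operator}
\[T_f(u)(x):=f(x,u(x))\]
between first order Sobolev spaces. Here $\Omega$ is $\R$ or a bounded Lipschitz domain, and $f:\Omega\times\re\to\re$ is a Carath\'eodory function, i.e.\ measurable in $x$ and continuous in $t$. Since $f(\cdot,0)$ must belong to the target space, we can subtract it and assume $f(\cdot,0)=0$.

For $1<p<\infty$ we set $p':=p/(p-1)$ and
\[
w(t):=\begin{cases}|t|^p+|t|^{np/(n-p)}&\text{if }p<n,\\
|t|^n\exp(a|t|^{n'})&\text{if }p=n,\text{ with a parameter }a>0,\\
|t|^p&\text{if }p>n.\end{cases}
\]
Nonnegative functions on $\Omega\times\re$ are extended by $0$ to $\re^{n+1}$.

\begin{DE}\label{def}
A {\em calibration} of a nonnegative function $G\in L_1(\re^{n+1})_{loc}$ consists of a constant $A>0$ (and a value of $a$ if $p=n$), a finite positive measure $\mu$ on $\R$, and a vector field $S(x,t)=\int_0^t\xi(x,s)\dd s$, with $\xi\in L_{p'}(\re^{n+1};\R)_{loc}$, such that
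\be\label{HJ}
G\ \le\ \mu\otimes\mathrm{d}t+A\Big(w(t)+\dv_xS-\frac1{p'}|\partial_tS|^{p'}\Big)\qquad\text{in }\D'(\re^{n+1}).
\ee
Its {\em mass} is $\mu(\R)$. If $p\le n$, we call $G$ {\em admissible} when it has a calibration. If $p>n$, we require one for $G\one_{\{|t|<R\}}$, for every $R>0$. We call $G$ {\em strongly admissible} when these calibrations can be chosen with arbitrarily small mass.
\end{DE}

\begin{thm}\label{main}
Let $1<q\le p<\infty$ and $1/r:=(1/q)-(1/p)$. Let $f$ be a Carath\'eodory function with $f(\cdot,0)=0$. If $p\le n$, then $T_f$ takes $W^1_p(\Omega)$ to $W^1_q(\Omega)$ iff the following conditions hold:
\begin{itemize}
\item[(i)] $f\in W^1_1(\Omega\times\re)_{loc}$;
\item[(ii)] $|f|^q+|\nabla_xf|^q$ is admissible;
\item[(iii)] $|\partial_tf|^r$ is admissible in case $q<p$, and $\partial_tf\in L_\infty(\Omega\times\re)$ in case $q=p$.
\end{itemize}
If $p>n$, these conditions are necessary and sufficient for $T_f$ to be a bounded mapping from $W^1_p(\Omega)$ to $W^1_q(\Omega)$, provided that, for $q=p$, we only ask $\partial_tf$ to be bounded on each strip $|t|<R$.
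\end{thm}

Necessary and sufficient conditions were known in two special cases.
\begin{itemize}
\item The function $f$ does not depend on $x$. Marcus and Mizel found the acting condition \cite{MMc} and proved that $T_f$ is automatically continuous \cite{MMe}. For higher orders, the acting conditions are due to Dahlberg \cite{DA} and Bourdaud \cite{B91}. Bourdaud and Moussai \cite{BM} completed the proof of automatic continuity on $W^m_p(\R)$.
\item The function $f$ is linear in $t$. This is the theory of pointwise multipliers of Maz'ya and Shaposhnikova \cite{MS}.
\end{itemize}
For a general $f$, sufficient conditions go back to \cite{MMn}, see also \cite[chap.~9]{AZ} and \cite{ACDD}. They consist of pointwise majorants for the derivatives of $f$. To our knowledge no characterization was available, even for $n=1$ or for $p=q=2$. The corresponding problem for functions of bounded variation on an interval was solved in \cite{BBKM}.

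Inequality (\ref{HJ}) says that $G$ has the growth allowed by the Sobolev imbedding, up to terms which are removed by one integration by parts. In the autonomous case one can take $S=0$. For $G=V(x)|t|^p$, the choice $S=|t|^p\Gamma(x)$ leads to a Riccati inequality for $\Gamma$, of the kind that is linked to trace inequalities in \cite{HMV}. In general the field $S$ cannot be omitted: we exhibit an acting function with $\sup_{0<t<1}|\nabla_xf(x,t)|=\infty$ at every point $x$ of a ball.

We prove three further results.
\begin{itemize}
\item If $W^m_p\not\subset L_\infty$, every local mapping from $W^m_p$ to $W^m_q$, $q\le p$, is a Nemytskii operator. Dahlberg's degeneracy extends to all local mappings (Theorem \ref{local}).
\item For $1<p\le n$, admissibility is the exact condition for the finiteness of $\int L(x,u,\nabla u)\dd x$ on $W^1_p$ (Theorem \ref{integral}).
\item For $p<n$, acting implies boundedness. Continuity is not automatic, and it is characterized by strong admissibility (Theorem \ref{cont}).
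\end{itemize}

Calibrations on $\Omega\times\re$ come from the calculus of variations \cite{ABD}. For scalar problems, the absence of a gap in the associated convex relaxation was proved, in various settings, in \cite{PCBC,BF,KR}. Our Proposition \ref{dual} is a statement of that type, and its use of level sets is borrowed from those works. We prove it in full, since we need an actual solution of (\ref{HJ}) for an unbounded measurable $G$. The link with the acting problem is provided by Section \ref{Loc} and by the covering Lemma \ref{cover}.

\section*{Plan - Notation}

Section \ref{Loc} deals with local operators of any order, and Section \ref{Adm} with admissible functions. The acting and continuity theorems are proved in Section \ref{Proof}. Section \ref{Ex} contains three examples which show the limits of the automatic properties.

Functions are real valued. We put $\|u\|^p_{W^m_p}:=\sum_{j\le m}\int|\nabla^ju|^p$. We write $W^m_p$ for $W^m_p(\R)$, $\|u\|$ for the norm in that space, and $\|Tu\|$ for the norm in the target space of $T$. A mapping is {\em bounded} if it takes bounded sets to bounded sets. Since $\Omega$ admits bounded linear extension operators, a mapping $T$ on $W^m_p(\Omega)$ will be viewed as the mapping $u\mapsto T(u|_\Omega)$ on $W^m_p$. This affects neither boundedness nor continuity.

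We denote by $\Lip$ the space of compactly supported Lipschitz functions on $\R$, and by $(\theta_\nu)$ a sequence of nonnegative mollifiers on $\re^{n+1}$, supported in the unit ball. The letter $c$ stands for constants which may change from line to line.

\section{Local operators}\label{Loc}

A mapping $T$ is {\em local} if, for every open set $U$, the equality $u=v$ a.e.\ on $U$ implies $Tu=Tv$ a.e.\ on $U\cap\Omega$. Every operator $T_f$ is local. Recall that $W^m_p\not\subset L_\infty$ iff $m<n/p$, or $m=n/p$ and $p>1$.

\begin{thm}\label{local}
Let $m\ge1$ and $1\le q\le p<\infty$. Let $T:W^m_p(\Omega)\to W^m_q(\Omega)$ be local. Assume that $W^m_p\not\subset L_\infty$, or that $T$ is bounded.
\begin{enumerate}
\item We have $T=T_f$ for a Carath\'eodory function $f\in W^1_1(\Omega\times\re)_{loc}$. If $q=p$, then $\partial_tf$ is bounded on each strip $|t|<R$, and it is bounded on $\Omega\times\re$ in case $W^m_p\not\subset L_\infty$.
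\item $T$ is bounded near every point, and continuous at every point of a dense $G_\delta$ set.
\item If $q=p$ and $1+(1/p)<m<n/p$, then $Tu=T0+bu$ for a pointwise multiplier $b$ of $W^m_p(\Omega)$.
\end{enumerate}
\end{thm}

Representation theorems for local operators with values in Lebesgue spaces are classical under continuity assumptions, see e.g.\ \cite{MMl}. As in Peetre's theorem on linear local operators \cite{P}, no such assumption is made here.

\subsection{Automatic boundedness}

Fix $\zeta_0\in\D(\R)$, supported in the closed unit ball, with $0\le\zeta_0\le1$ and $\zeta_0(x)=1$ for $|x|\le1/2$. If $W^m_p\not\subset L_\infty$, we use the usual cut-off functions (see \cite{Bs}), defined for $N\geq1$ by
\be\label{cut}
\begin{array}{lll}
\zeta_N(x):=\zeta_0(2^Nx),&\|\zeta_N\|\le c\,2^{-N((n/p)-m)},&\text{if }m<n/p,\\[4pt]
\zeta_N(x):=N^{-1}\sum_{k=1}^N\zeta_0(2^kx),\quad&\|\zeta_N\|\le c\,N^{-1/p'},&\text{if }m=n/p.
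\end{array}
\ee
They equal $1$ for $|x|\le2^{-N-1}$. Consequently, for each $x_0\in\R\cup\{\infty\}$, the functions which vanish near $x_0$ are dense in $W^m_p$.

\begin{LEM}\label{bdd}
Assume $W^m_p\not\subset L_\infty$. Let $k\ge0$ and $1\le q<\infty$. Every local mapping $T:W^m_p\to W^k_q(\Omega)$ is bounded on some ball centered at $0$.
\end{LEM}

{\bf Proof.} We refine the classical argument with disjoint supports, see \cite{Bs}. Let $\sigma_u$ be the finite measure with density $\one_\Omega\sum_{j\le k}|\nabla^jTu|^q$. Suppose the conclusion fails. By compactness of $\R\cup\{\infty\}$, there is a point $x_0$ such that
\[\sup\{\sigma_u(U):\|u\|\le\varepsilon\}=\infty\]
for all neighborhoods $U$ of $x_0$ and all $\varepsilon>0$.

Fix an open neighborhood $U$ and an integer $j$. After multiplying by a cut-off function, we find $u$ supported in $U$, with $\|u\|<2^{-j}$ and $\sigma_u(U)>j$. Choose an open set $V$, relatively compact in $U\setminus\{x_0\}$, with $\sigma_u(V)>j$. Let $\kappa$ be a smooth cut-off function, equal to $1$ near $x_0$ and supported in $U\setminus\overline V$. If $\phi$ vanishes near $x_0$ and is close enough to $u$, then $v:=u+\kappa(\phi-u)$ satisfies
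\[\|v\|<2^{-j},\qquad\sigma_v(V)>j,\]
and $\overline V\cup\mathrm{supp}\,v$ is a compact subset of $U\setminus\{x_0\}$.

We remove this compact set from $U$ and iterate. We obtain pairs $(v_j,V_j)$ for which the sets $\overline{V_j}\cup\mathrm{supp}\,v_j$ are disjoint. The function $g:=\sum v_j$ belongs to $W^m_p$ and equals $v_j$ on $V_j$. Thus $\sigma_g(\R)>j$ for all $j$, which is absurd.\fin

\subsection{A Lipschitz estimate}

\begin{LEM}\label{lip}
Let $m\geq1$. There is $c_0=c_0(n,m,p)\in(0,1)$ with the following property. Let $T:W^m_p\to W^m_q(\Omega)$ be local, with $\|Tu\|\le M$ for $\|u\|\le\delta$. Put $\delta_0:=c_0\delta$ and $\Lambda:=4M/\delta_0$. Then
\be\label{lipE}
\|Tu-Tv\|_{L_q(E)}\le\Lambda\,\|u-v\|_{L_p(E)}
\ee
for all $u,v$ of norm at most $\delta_0$, and all measurable sets $E\subseteq\Omega$.
\end{LEM}

{\bf Proof.} 1- We adapt the comb-shaped test functions of Igari \cite{Ig,Bs}. Let $\eta$ be a smooth $1$-periodic function, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,3/4]$. Let $K\subset\Omega$ be compact and $\|u\|\le\delta_0$. Take $h\ne0$ with $\|h\|\le\delta_0$, so small that
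\[\rho:=(\|h\|_p/\delta_0)^{1/m}<\mathrm{dist}(K,\R\setminus\Omega).\]
Put $g:=u+\eta(x_1/\rho)h$. By the Leibniz rule and the interpolation inequalities for intermediate derivatives,
\[\|g-u\|\le c\,(\|h\|+\rho^{-m}\|h\|_p)\le2c\,\delta_0.\]
If $c_0$ is small enough, $u$, $u+h$ and $g$ have norm at most $\delta$.

Each of the functions $F=Tg-Tu$ and $F=Tg-T(u+h)$ vanishes on a $\rho$-periodic family of slabs. Taylor's formula in the variable $x_1$ gives
\[|F(x)|\le\rho^{m-1}\int_0^\rho|\partial_1^mF(x-se_1)|\dd s\quad\text{for a.e. }x\in K.\]
Hence $\|F\|_{L_q(K)}\le2M\rho^m$, and therefore
\be\label{step}\|T(u+h)-Tu\|_{L_q(K)}\le4M\rho^m=\Lambda\|h\|_p.\ee

2- Let $u,v$ be as in the statement, and let $\chi\in\D(\R)$ equal $1$ near $K$. Put $h:=(v-u)/N$ and $u_i:=u+ih$. By locality, $Tu_{i+1}=T(u_i+\chi h)$ on $K$. For large $N$, we apply (\ref{step}) to the pairs $(u_i,\chi h)$, $0\le i<N$, and add. This gives $\|Tv-Tu\|_{L_q(K)}\le\Lambda\|\chi(v-u)\|_p$. We let $\chi$ decrease to $\one_K$, then exhaust $E$ by compact sets.\fin

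\subsection{Proof of Theorem \ref{local}}

1- Fix $x_0\in\Omega$, $R>1$ and $u\in W^m_p$. There are a pair $(\delta,M)$ as in Lemma \ref{lip}, and a ball $B\Subset\Omega$ centered at $x_0$, on which $u$ and all constants $t\in[-R,R]$ coincide with functions of norm at most $\delta_0$. If $W^m_p\not\subset L_\infty$, we take the pair given by Lemma \ref{bdd}. We then use the functions $t\zeta_N(\cdot-x_0)$ and $u-\phi$, where $\phi$ is close to $u$ and vanishes near $x_0$. If $T$ is bounded, we just take $\delta$ large. For $u=0$, the constant $\Lambda$ does not depend on $x_0$, and in the first case it does not depend on $R$.

By locality, there is a well defined $F(t)\in W^m_q(\Omega)_{loc}$ which equals $T(t\chi)$ on the interior of $\{\chi=1\}$, for all $\chi\in\D(\R)$. For $t,t'\in[-R,R]$, the function $F(t)$ stays bounded in $W^1_q(B)$, and by (\ref{lipE}) the quotient $D:=(F(t)-F(t'))/(t-t')$ satisfies
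\[\|D\|_{L_q(E)}\le\Lambda|E|^{1/p}\qquad(E\subseteq B).\]
Put $1/r:=(1/q)-(1/p)$, so that $r>1$. Taking $E=B\cap\{|D|>\lambda\}$, we get $|D|\le\Lambda$ if $q=p$, and $|E|\le(\Lambda/\lambda)^r$ if $q<p$. In both cases the quotients are bounded in $L_s(B)$ for some $s>1$.

Thus $F$ is represented by a function $f\in W^1_1(\Omega\times\re)_{loc}$, with the stated bounds on $\partial_tf$. We choose the representative which is locally absolutely continuous in $t$. Both $t\mapsto f(\cdot,t)$ and $F$ are continuous with values in $L_1(\Omega)_{loc}$, so $f(\cdot,t)=F(t)$ for every $t$.

For $0<\varepsilon<1$, split $B':=B\cap\{|u|\le R-1\}$ into the sets $E_j:=B'\cap\{j\varepsilon\le u<(j+1)\varepsilon\}$. At most $cR/\varepsilon$ of them are nonempty. By (\ref{lipE}) and H\"older's inequality,
\[\sum_j\int_{E_j}|Tu-f(\cdot,j\varepsilon)|\le\Lambda\varepsilon\sum_j|E_j|^{1-(1/r)}\le\Lambda\varepsilon\,(cR/\varepsilon)^{1/r}|B|^{1-(1/r)}.\]
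The right-hand side tends to $0$ with $\varepsilon$. By Fatou's lemma, $Tu=f(\cdot,u)$ a.e.\ on $B'$. Since $x_0$ and $R$ are arbitrary, $T=T_f$.

\medskip
2- We apply Lemmas \ref{bdd} and \ref{lip} to the local mapping $v\mapsto T(u+v)$. Thus $T$ is bounded near $u$, and it is continuous with values in $L_q(\Omega)$. The norm of $W^m_q(\Omega)$ is lower semicontinuous for the convergence in $L_q$, so closed balls have closed preimages under $T$. Cover $W^m_q(\Omega)$ by countably many closed balls of radius $1/j$. By Baire's theorem, the union $O_j$ of the interiors of their preimages is dense. The mapping $T$ is continuous at each point of $\bigcap_jO_j$.

\medskip
3- We average Dahlberg's test functions over their centers. Let $(\delta,M)$ be given by Lemma \ref{bdd}, and let $\phi\in\D(\R)$ equal $x_1$ on $[-2,2]^n$. Fix a compact set $K\subset\Omega$ and $s>0$. For large $\lambda$, define $\varepsilon$ by $\lambda\varepsilon^{(n/p)-m}\|\phi\|=\delta$, and put
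\[u_y(x):=\lambda\phi\Big(\frac{x-y}\varepsilon\Big),\qquad h:=\frac{s\varepsilon}\lambda,\]
\[D_h(x,t):=\sum_{k=0}^m(-1)^{m-k}\binom mkf(x+khe_1,t+ks).\]
Then $\|u_y\|\le\delta$, so the $m$-th difference $\Delta^m_{he_1}Tu_y$ has norm at most $Mh^m$ in $L_p(K)$. For $x-y\in[-\varepsilon,\varepsilon]^n$, this difference equals $D_h(x,\lambda(x_1-y_1)/\varepsilon)$. We integrate its $p$-th power with respect to $y$ over a fixed bounded neighborhood of $K$, and obtain
\[\int_K\int_{-\lambda}^\lambda|D_h(x,t)|^p\dd t\dd x\le c\,\lambda\varepsilon^{-n}h^{mp}=c'\lambda^{1+p-mp},\]
with $c'$ independent of $\lambda$. Let $\lambda\to\infty$. Since $mp>p+1$, and since translations are continuous in $L_1(\Omega\times\re)_{loc}$, we get $D_0=0$ a.e. This holds for all rational $s>0$. Hence $f(x,\cdot)$ is a polynomial for a.e.\ $x$. By Part 1 it is Lipschitz continuous, so it is affine.\fin

\begin{rem}{\em Let $\Omega=\R$ and $q=p$. If $T$ also commutes with translations, each $F(t)$ is constant, so $f$ does not depend on $x$. Then $T$ is continuous by \cite[thm.~1]{BM}. Thus, for $W^m_p\not\subset L_\infty$, every local and translation invariant mapping of $W^m_p$ to itself is continuous.}\end{rem}

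\section{Admissible functions}\label{Adm}

From now on $m=1$ and $1<p<\infty$. We set
\[\E(u):=\int_{\R}\Big(\frac1p|\nabla u|^p+w(u)\Big)\dd x,\]
so that $\|u\|^p\le p\,\E(u)$. By the Sobolev imbedding, $\E$ is bounded on bounded subsets of $W^1_p$ if $p\ne n$. If $p=n$, it is finite for every $a$: write $u$ as the sum of a test function and a function of small norm, and apply Trudinger's inequality \cite{Tr} to the latter. Every convergent sequence in $W^1_p$ has a subsequence dominated by an element of $W^1_p$. Hence $\E$ is continuous on $W^1_p$ in all cases.

\subsection{Integration by parts}

Let $F$ be a Carath\'eodory function such that $\sup_{|t|\le R}|F(\cdot,t)|$ is locally integrable for all $R$. Then, for all compact sets $K$ and all $R$,
\be\label{unif}
\lim_{\nu\to\infty}\int_K\sup_{|t|\le R}|(\theta_\nu*F-F)(x,t)|\dd x=0.
\ee
Indeed this is clear for continuous $F$, and such functions are dense in the Bochner spaces $L_1(K';C[-R-1,R+1])$, $K'$ compact.

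\begin{prop}\label{ipp}
Let $(A,\mu,S)$ be a calibration of $G$. For all $u\in\D(\R)$ and all compact sets $K$,
\[\limsup_{\nu\to\infty}\int_K(\theta_\nu*G)(x,u(x))\dd x\le\mu(\R)+A\,\E(u).\]
\end{prop}

{\bf Proof.} Let the index $\nu$ denote convolution with $\theta_\nu$. By (\ref{HJ}) and Jensen's inequality, we have everywhere
\[G_\nu\le\mu_\nu(x)+A\Big(w_\nu(t)+\dv_xS_\nu-\frac1{p'}|\partial_tS_\nu|^{p'}\Big),\]
where $\mu_\nu\ge0$ has integral $\mu(\R)$. At $t=u(x)$ we have $\dv_xS_\nu=\dv[S_\nu(x,u(x))]-\partial_tS_\nu\cdot\nabla u$. Young's inequality gives
\[G_\nu(x,u)\le\mu_\nu+A\Big(w_\nu(u)+\frac1p|\nabla u|^p+\dv[S_\nu(x,u)]\Big).\]
We integrate against $\chi\in\D(\R)$, with $0\le\chi\le1$ and $\chi=1$ near $K\cup\mathrm{supp}\,u$. The divergence contributes $-A\int\nabla\chi\cdot S_\nu(x,0)\dd x$. This tends to $0$ by (\ref{unif}), because $S(\cdot,0)=0$.\fin

\subsection{A covering lemma}

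Lemma \ref{bdd} controls an operator only on a small ball, whereas duality requires an estimate which is linear in $\E$. To pass from one to the other, we cover an arbitrary graph by few small graphs. The starting point is Maz'ya's dyadic truncation.

\begin{LEM}\label{cover}
1- Let $p\le n$ and $\delta>0$. There is a constant $c$ (and a value of $a$ if $p=n$) such that, for each $u\in\Lip$, one can find $v_1,\dots,v_N\in\Lip$ with
\[N\le c\,(1+\E(u)),\qquad\|v_i\|\le\delta,\qquad\bigcup_i\{u=v_i\}=\R.\]
2- Let $p>n$ and $R>0$. For suitable $\delta$ and $c$, the same holds with a union which contains $\{|u|<R\}$.
\end{LEM}

{\bf Proof.} The function $v=0$ covers $\{u=0\}$. By symmetry, it suffices to cover $\{u>0\}$. Put
\[I_0:=(0,1],\quad I_0^*:=(0,2),\qquad I_k:=(2^{k-1},2^k],\quad I_k^*:=(2^{k-2},2^{k+1})\quad(k\ge1).\]
Let $\tau_k$ be a $2$-Lipschitz function which equals $t$ on $I_k$, vanishes outside $I_k^*$, and satisfies $0\le\tau_k(t)\le|t|$.

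\medskip
{\em Step 1: choice of scales.} We choose $\ell_k\in(0,1]$, and $\omega_k\in\D(\R)$ equal to $1$ on a cube of side $\ell_k$, such that
\be\label{scale}
2^k\|\omega_k\|\le\delta/2,\qquad(t/\ell_k)^p\le c\,w(t)\quad\text{for }t\in I_k^*.
\ee
If $p\le n$, we take $\omega_k:=\zeta_j$ and $\ell_k:=2^{-j}/\sqrt n$, where $j\geq1$ is the least integer for which the bound in (\ref{cut}) is at most $2^{-k-1}\delta$. Then $1/\ell_k\le c\,2^{kp/(n-p)}$ if $p<n$, and $1/\ell_k\le\exp(c\,2^{kn'})$ if $p=n$. This gives (\ref{scale}), with $a$ large enough in the second case. If $p>n$, only the finitely many $k$ for which $I_k$ meets $(0,R)$ are needed. We then take $\omega_k:=\zeta_0$, $\ell_k:=1/\sqrt n$, and $\delta$ large.

Let $Q$ run over a grid of cubes of side $\ell_k$. Let $\eta_Q\in\D(\R)$ equal $1$ on $Q$ and be supported in the interior of $3Q$, with $0\le\eta_Q\le1$ and $|\nabla\eta_Q|\le c/\ell_k$. Define
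\[e_{k,Q}:=\int_{3Q\cap\{u\in I_k^*\}}\big(|\nabla u|^p+w(u)\big)\dd x,\qquad u_{k,Q}:=\eta_Q\,\tau_k(u).\]
By bounded overlap and by (\ref{scale}),
\be\label{sum}
\sum_{k,Q}e_{k,Q}\le3^{n+1}p\,\E(u),\qquad\|u_{k,Q}\|^p\le c_1e_{k,Q}.
\ee
We have to cover the sets $E_{k,Q}:=Q\cap\{u\in I_k\}$, of which finitely many are nonempty. Notice that $u_{k,Q}=u$ on $E_{k,Q}$.

\medskip
{\em Step 2: the pairs with $c_1e_{k,Q}\le\delta^p/2$.} We sort them into $3^{n+1}$ classes, according to the residues modulo $3$ of $k$ and of the position of $Q$ in its grid. Within a class, the sets $\{u_{k,Q}\ne0\}$ are disjoint. Divide each class into groups with $\sum c_1e_{k,Q}\le\delta^p$, in such a way that this sum exceeds $\delta^p/2$ for all groups but one. The sum of the $u_{k,Q}$ over a group has norm at most $\delta$, and it equals $u$ on each $E_{k,Q}$ of the group. By (\ref{sum}), there are at most $c(1+\E(u))$ groups.

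\medskip
{\em Step 3: the pairs with $c_1e_{k,Q}>\delta^p/2$.} The measure
\[J\mapsto\int_{3Q\cap\{u\in J\}}|\nabla u|^p\dd x\]
has no atoms, since $\nabla u=0$ a.e.\ on each level set. Given $\varepsilon>0$, we can therefore cover $\overline{I_k}$ by at most $1+(e_{k,Q}/\varepsilon)$ closed subintervals $J$ of measure at most $\varepsilon$. Let $\pi_J$ be the projection of $\re$ onto $J$, and let $\gamma\in[0,2^k]$ be the mean value of $\pi_J(u)$ on $3Q$. We translate $\omega_k$ so that it equals $1$ on $Q$, and put
\[v:=\gamma\,\omega_k+\eta_Q\,(\pi_J(u)-\gamma).\]
Then $v=u$ on $Q\cap\{u\in J\}$. By (\ref{scale}) and Poincar\'e's inequality on $3Q$, we have $\|v\|\le(\delta/2)+c\,\varepsilon^{1/p}$. We fix $\varepsilon$, independently of $k$ and $Q$, so that this is at most $\delta$. Since $e_{k,Q}$ is bounded from below, the pair $(k,Q)$ requires at most $c\,e_{k,Q}$ functions. We conclude by (\ref{sum}).\fin

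\subsection{Construction of a calibration}

\begin{prop}\label{dual}
Let $G:\re^{n+1}\to[0,\infty]$ be a Borel function. Assume that, for some $A,\beta>0$,
\be\label{lin}
\int_{\R}G(x,u(x))\dd x\le\beta+A\,\E(u)\qquad\text{for all }u\in\Lip.
\ee
Then $G$ is locally integrable and has a calibration of mass at most $2\beta$.
\end{prop}

{\bf Proof.} After dividing by $A$, we assume $A=1$. We first work on $H:=\R\times(0,\infty)$. Let
\[\varphi_0(x,t):=\exp\big(-\sqrt{1+|x|^2}+t-e^t\big),\]
and let $\mathcal C$ be the convex cone of the functions $\varphi=\psi+\varepsilon\varphi_0$, with $0\le\psi\in\D(\re^{n+1})$ and $\varepsilon>0$. With such a $\varphi$ we associate
\[\Phi(x,t):=\int_t^\infty\varphi(x,s)\dd s,\qquad V:=\nabla_x\Phi/\varphi.\]
On $H$, the function $\varphi$ is comparable to $\varphi_0$, the field $V$ is bounded, and $(1+w)\varphi$ is integrable. Moreover $\Phi(\cdot,0)\in C_0(\R)$. Let $s_0$ be its maximum, attained at $x_0$.

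\medskip
{\em Step 1: level sets.} For $0<s<s_0$, let $u_s(x)$ be the solution $t>0$ of $\Phi(x,t)=s$ if $\Phi(x,0)>s$, and put $u_s(x):=0$ otherwise. We have $\partial_t\Phi=-\varphi<0$ on $\re^{n+1}$. By the implicit function theorem, $u_s$ is locally the positive part of a smooth function. Hence $u_s\in\Lip$, and $\nabla u_s(x)=V(x,u_s(x))$ on $\{u_s>0\}$.

We apply (\ref{lin}) to $u_s$, keep only the set $\{u_s>0\}$ on the left, and integrate in $s$. For fixed $x$, the change of variable $s=\Phi(x,t)$ gives
\be\label{coarea}
\int_HG\varphi\le\beta s_0+\int_H\Big(w+\frac1p|V|^p\Big)\varphi<\infty.
\ee

{\em Step 2: a minimax argument.} Let $X$ be the set of pairs $(\xi,\mu)$, where $\xi\in L_{p'}(H,\varphi_0\dd x\dd t;\R)$ and $\mu$ is a positive measure on $\R$ of mass at most $\beta$. We use the weak topology for $\xi$, and the weak$^*$ topology of $C_0(\R)'$ for $\mu$. Define
\[J_\varphi(\xi,\mu):=\int_H\Big(G-w+\frac1{p'}|\xi|^{p'}\Big)\varphi+\int_H\xi\cdot\nabla_x\Phi-\int_{\R}\Phi(x,0)\dd\mu(x).\]
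This expression is linear in $\varphi$. For $\varphi\in\mathcal C$ it is convex and lower semicontinuous on $X$, with compact sublevel sets. Choosing $\xi=-|V|^{p-2}V$ and $\mu=\beta\delta_{x_0}$, we deduce from (\ref{coarea}) that
\be\label{minJ}\min_XJ_\varphi\le0\qquad\text{for all }\varphi\in\mathcal C.\ee
Given $\varphi_1,\dots,\varphi_N\in\mathcal C$, consider
\[Y:=\{y\in\re^N:\text{ there is }z\in X\text{ with }J_{\varphi_i}(z)\le y_i\text{ for all }i\}.\]
This set is convex, closed by compactness, and stable under addition of vectors with nonnegative coordinates. If $0\notin Y$, separation provides $\lambda_i\ge0$, not all zero, with $\inf_Y\sum\lambda_iy_i>0$. This contradicts (\ref{minJ}) for $\varphi=\sum\lambda_i\varphi_i$. So the compact sets $\{J_\varphi\le0\}$ have the finite intersection property, and they have a common point $(\xi,\mu)$.

\medskip
{\em Step 3: the two half-spaces.} Put $S(x,t):=\int_0^t\xi(x,s)\dd s$. We let $\varepsilon\to0$ in $J_{\psi+\varepsilon\varphi_0}(\xi,\mu)\le0$ and use Fubini's theorem. For all $0\le\psi\in\D(\re^{n+1})$ we obtain
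\[\int_H\Big(G-w+\frac1{p'}|\partial_tS|^{p'}\Big)\psi+\int_HS\cdot\nabla_x\psi\le\int_H\psi\dd\mu\dd t.\]
The function $G(x,-t)$ also satisfies (\ref{lin}). By reflection we get the same inequality on the lower half-space, with another measure $\mu'$. The sum of the two inequalities gives (\ref{HJ}) with the measure $\mu+\mu'$.\fin

\begin{prop}\label{key}
Let $G:\re^{n+1}\to[0,\infty]$ be a Borel function, and $I(u):=\int G(x,u(x))\dd x$ for $u\in\Lip$. Assume that $I$ is bounded on $\{\|u\|\le\delta\}$, for some $\delta>0$ if $p\le n$, and for all $\delta>0$ if $p>n$. Then $G$ is admissible. If moreover $\sup_{\|u\|\le\delta}I(u)\to0$ as $\delta\to0$, then $G$ is strongly admissible.
\end{prop}

{\bf Proof.} If $p>n$, we fix $R$ and replace $G$ by $G\one_{\{|t|<R\}}$. Lemma \ref{cover} gives $I(u)\le\sum_iI(v_i)\le c(1+\E(u))$, and Proposition \ref{dual} applies. Suppose now that $I(u)\le\beta$ for $\|u\|\le\delta_1$. Outside that ball we have $1\le p\,\delta_1^{-p}\E(u)$. Hence (\ref{lin}) holds with this $\beta$ and some $A$.\fin

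\subsection{Integral functionals}

Krasnosel'skii's theorem describes by a growth condition the operators $T_f$ which act between Lebesgue spaces, see \cite[thm.~3.1]{AZ}. Here is its counterpart for Sobolev spaces.

\begin{thm}\label{integral}
Let $1<p\le n$. Let $L:\Omega\times\re\times\R\to[0,\infty)$ be measurable in $x$ and continuous in $(t,z)$. Then $\int_\Omega L(x,u,\nabla u)\dd x$ is finite for all $u\in W^1_p(\Omega)$ iff, for some $C>0$, the function
\[G(x,t):=\sup_{z\in\R}\big(L(x,t,z)-C|z|^p\big)\]
is admissible. In particular, for a Carath\'eodory function $f$ and $1\le q<\infty$, the operator $T_f$ takes $W^1_p(\Omega)$ to $L_q(\Omega)$ iff $|f|^q$ is admissible.
\end{thm}

{\bf Proof.} We extend $L$ by $0$ for $x\notin\Omega$. After a change on a null set of $x$'s, it is a Borel function. Let $(z_i)_{i\ge0}$ be dense in $\R$, with $z_0=0$. The bounded nonnegative Carath\'eodory functions
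\[G_N(x,t):=\one_{\{|x|\le N\}}\min\Big(N,\max_{i\le N}\big(L(x,t,z_i)-C|z_i|^p\big)\Big)\]
increase to $G$.

1- Assume that $G$ has a calibration. It is also a calibration of $G_N$. By (\ref{unif}) and Proposition \ref{ipp}, we have $\int G_N(x,u)\dd x\le\mu(\R)+A\E(u)$ for $u\in\D(\R)$. This extends to $W^1_p$ by density, and to $G$ by monotone convergence. It remains to use $L\le G+C|z|^p$.

2- Assume that the integral is always finite. We apply Lemma \ref{bdd}, with $k=0$ and $q=1$, and then Lemma \ref{cover}. Since two Lipschitz functions have the same gradient a.e.\ on the set where they agree, we obtain
\be\label{Llin}\int L(x,v,\nabla v)\dd x\le c\,(1+\E(v))\qquad(v\in\Lip).\ee
Let $\phi:\R\to\R$ be smooth and $\mathbb Z^n$-periodic, equal to $x$ on $P:=[1/4,3/4]^n$ and to $0$ near the boundary of $[0,1]^n$. Let $u\in\Lip$, and let $y:\R\to\R$ be a compactly supported dyadic step function. For large $j$, the function
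\[v_j(x):=u(x)+2^{-j}y(x)\cdot\phi(2^jx)\]
belongs to $\Lip$. We have $v_j\to u$ uniformly and $|\nabla v_j|\le|\nabla u|+c|y|$. Moreover $\nabla v_j=\nabla u+y$ on $2^{-j}(P+\mathbb Z^n)$, and the characteristic function of this set tends weakly$^*$ to $2^{-n}$. We pass to the limit in (\ref{Llin}) with $L$ replaced by $\one_{\{|x|\le N\}}\min(L,N)$, then let $N\to\infty$. This gives
\[\int L(x,u,\nabla u+y)\dd x\le c\,(1+\E(u)+\|y\|_p^p).\]
By Fatou's lemma the same holds for all $y\in L_p$. Hence there is $C$ such that
\[\int\big(L(x,u,z(x))-C|z(x)|^p\big)\dd x\le C(1+\E(u))\]
for all $z\in L_p(\R;\R)$. Choose $z(x)$ to be a maximizer among $z_0,\dots,z_N$ for $|x|\le N$, and $z(x)=0$ elsewhere. We obtain $\int G_N(x,u)\dd x\le C(1+\E(u))$. We let $N\to\infty$ and apply Proposition \ref{dual}.\fin

\section{Acting and continuity theorems}\label{Proof}

\begin{thm}\label{cont}
Let $1<q\le p<\infty$. Assume that $T_f$ takes $W^1_p(\Omega)$ to $W^1_q(\Omega)$, and that it is bounded in case $p>n$.
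\begin{enumerate}
\item If $p<n$, then $T_f$ is bounded.
\item Let $u_0\in W^1_p(\Omega)$ and $\tilde f(x,t):=f(x,u_0(x)+t)-f(x,u_0(x))$. Then $T_f$ is continuous at $u_0$ iff $|\tilde f|^q+|\nabla_x\tilde f|^q$ is strongly admissible.
\end{enumerate}
\end{thm}

We prove this result together with Theorem \ref{main}. We write
\[G^0:=|f|^q+|\nabla_xf|^q,\qquad G^1:=|\partial_tf|^r\quad(\text{if }q<p).\]

\subsection{Proof of Theorem \ref{main}: sufficiency}

Assume (i), (ii) and (iii). Let $(A_i,\mu_i,S_i)$ be a calibration of $G^i$. If $p=n$, we use the larger of the two parameters $a$. If $p>n$, we consider only functions with $\|u\|_\infty<R-1$, and we use the calibrations and the bound on $\partial_tf$ attached to the strip $|t|<R$. We claim that
\be\label{est}
\|T_fu\|\le\big(\mu_0(\R)+A_0\E(u)\big)^{1/q}+B(u)\,\|\nabla u\|_p,
\ee
where $B(u):=(\mu_1(\R)+A_1\E(u))^{1/r}$ if $q<p$, and $B(u)$ is the bound on $|\partial_tf|$ if $q=p$.

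Let $u\in\D(\R)$, and let $\Omega'\Subset\Omega$ be open. For large $\nu$, the function $f_\nu:=\theta_\nu*f$ is smooth on $\Omega'\times\re$. By Jensen's inequality,
\[|f_\nu|^q+|\nabla_xf_\nu|^q\le\theta_\nu*G^0,\qquad|\partial_tf_\nu|^r\le\theta_\nu*G^1.\]
We have $\nabla[f_\nu(\cdot,u)]=\nabla_xf_\nu(\cdot,u)+\partial_tf_\nu(\cdot,u)\nabla u$. By H\"older's inequality and Proposition \ref{ipp}, the upper limit of $\|f_\nu(\cdot,u)\|_{W^1_q(\Omega')}$ is at most the right-hand side of (\ref{est}).

By (i), the function $\sup_{|t|\le R}|f(\cdot,t)|\le\int_{-R}^R|\partial_tf|\dd t$ is locally integrable on $\Omega$. So (\ref{unif}) gives $f_\nu(\cdot,u)\to T_fu$ in $L_1(\Omega')$. Since $q>1$ and $\Omega'$ is arbitrary, $T_fu$ belongs to $W^1_q(\Omega)$ and satisfies (\ref{est}).

A general $u\in W^1_p$ is the limit, in norm and a.e., of test functions $u_j$. Then $T_fu_j\to T_fu$ a.e., and $\E(u_j)\to\E(u)$. By weak compactness in $W^1_q(\Omega)$, the estimate (\ref{est}) holds for $u$. It shows that $T_f$ acts, and that it is bounded if $p\ne n$.

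\subsection{Proof of Theorem \ref{main}: necessity}

Assume that $T_f$ acts, and that it is bounded in case $p>n$. The function given by Theorem \ref{local} agrees with $f$ for a.e.\ $x$ and all rational $t$, hence for a.e.\ $x$ and all $t$. This proves (i), and also (iii) in case $q=p$.

The functions $G^i$ are defined only almost everywhere, so we must give them a meaning on graphs. We take Borel representatives and set
\[G^i_*(x,t):=\liminf_{k\to\infty}k\int_0^{1/k}G^i(x,t+s)\dd s.\]
By Lebesgue's differentiation theorem, applied to truncations, $G^i\le G^i_*$ a.e. So a calibration of $G^i_*$ is a calibration of $G^i$.

\begin{LEM}\label{graph}
Let $\delta,M,\delta_0,\Lambda$ be as in Lemma \ref{lip}, for $T=T_f$. If $u\in\Lip$ and $\|u\|<\delta_0$, then
\[\int_\Omega G^0_*(x,u(x))\dd x\le(5M)^q,\qquad\int_\Omega G^1_*(x,u(x))\dd x\le\Lambda^r\quad(\text{if }q<p).\]
\end{LEM}

{\bf Proof.} Put $F(x,s):=f(x,u(x)+s)$. The change of variables $(x,s)\mapsto(x,u(x)+s)$ is bi-Lipschitz. Hence $F\in W^1_1(\Omega\times\re)_{loc}$, and a.e.
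\be\label{chain}
\partial_sF=(\partial_tf)(x,u+s),\qquad\nabla_xF=(\nabla_xf)(x,u+s)+\partial_sF\,\nabla u.
\ee
By Fubini's theorem, almost every $s$ has the following properties: (\ref{chain}) holds for a.e.\ $x$; $\nabla_xF(\cdot,s)$ is the weak gradient of $F(\cdot,s)$; and for a.e.\ $x$ the function $F(x,\cdot)$ has the ordinary derivative $\partial_sF(x,s)$ at $s$.

Let $\Omega'\Subset\Omega$ be open, and let $\chi\in\D(\R)$ equal $1$ on $\Omega'$. Fix $s$ as above, so small that $\|u+s\chi\|<\delta_0$. For $h\in\D(\R)$ we apply (\ref{lipE}) to $u+s\chi$ and $u+s\chi+\varepsilon h$. We divide by $\varepsilon$ and let $\varepsilon\to0$. Fatou's lemma gives
\[\|\partial_sF(\cdot,s)\,h\|_{L_q(\Omega')}\le\Lambda\|h\|_p.\]
This extends to all $h\in L_p$. Hence $\|\partial_sF(\cdot,s)\|_{L_r(\Omega')}\le\Lambda$, with $r=\infty$ if $q=p$.

On $\Omega'$ we have $F(\cdot,s)=T_f(u+s\chi)$, whose norm is at most $M$. By (\ref{chain}),
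\[\Big(\int_{\Omega'}G^0(x,u+s)\dd x\Big)^{1/q}\le M+\Lambda\|\nabla u\|_p\le5M.\]
We average the two estimates, raised to the powers $r$ and $q$, over $s\in(0,1/k)$. Then we apply Fatou's lemma and let $\Omega'$ increase to $\Omega$.\fin

If $p\le n$, Lemma \ref{bdd} provides a pair $(\delta,M)$. If $p>n$, the number $\delta$ can be arbitrary. By Lemma \ref{graph} and Proposition \ref{key}, the functions $G^i_*$ are admissible. This proves (ii) and (iii).\fin

\subsection{Proof of Theorem \ref{cont}}

After subtracting $f(\cdot,0)$, Part 1 follows from Theorem \ref{main} and (\ref{est}).

For Part 2, notice that $T_{\tilde f}(v)=T_f(u_0+v)-T_f(u_0)$. Hence Theorem \ref{main} applies to $\tilde f$, and we may assume $u_0=0$ and $\tilde f=f$. If $T_f$ is continuous at $0$, we can let $M\to0$ as $\delta\to0$ in Lemma \ref{graph}. By Proposition \ref{key}, $G^0$ is strongly admissible. Conversely, (\ref{est}) and the continuity of $\E$ give
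\[\limsup_{u\to0}\|T_fu\|\le\mu_0(\R)^{1/q}\]
for each calibration of $G^0$ (of $G^0\one_{\{|t|<2\}}$ if $p>n$). So strong admissibility implies continuity at $0$.\fin

\section{Three examples}\label{Ex}

We take $\Omega=\R$ and $q=p$. We fix $\phi\in\D((1,2))$ with $0\le\phi\le1$ and $\phi(3/2)=1$, and we put $u_k:=3\cdot2^{-k-1}\zeta_0$. Thus $u_k\to0$ in $W^1_p$.

\medskip
{\em 1- An acting function with no pointwise majorant.} Let $g\in\D((-2,2))$ satisfy $\int|g'|^p=1$ and $g'\ne0$ on $[0,1]$. For $N\ge4$, let $g_N$ be the $1$-periodic function equal to $N^{(1/p)-1}g(Ny)$ on $[-1/2,1/2]$. We list the translates $g_N(\cdot-j/N)$, $0\le j<N$, by increasing $N$, as a sequence $(h_k)_{k\ge1}$. We put $\lambda_k:=2^{N^2}$, where $N$ is the index attached to $h_k$, so that $\lambda_k\ge2^k$. The primitives $P_k(y):=\int_0^y(|h_k'|^p-1)$ are bounded by $1$. Define
\begin{align*}
f(x,t)&:=\zeta_0(x)\sum_k\phi(2^kt)\,\lambda_k^{-1}h_k(\lambda_kx_1),\\
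S(x,t)&:=\zeta_0(x)\sum_k\phi(2^kt)\,\lambda_k^{-1}P_k(\lambda_kx_1)\,e_1.
\end{align*}
Then $f\in W^1_1(\re^{n+1})_{loc}$, the derivatives $\partial_tf$ and $\partial_tS$ are bounded, and
\[|f|^p+|\nabla_xf|^p\le2^p\,\dv_xS+c\,\one_{\{|x|\le1\}}.\]
Hence (\ref{HJ}) holds with $A=2^p$ and $\mu=c'\one_{\{|x|\le1\}}\dd x$. So $T_f$ acts on $W^1_p$.

However, for every $x$ with $|x|<1/2$ and every $N$, one of the translates of $g_N$ gives $|\partial_1f(x,t)|\ge cN^{1/p}$ on an interval of values $t\in(0,1)$. Therefore no calibration has $S=0$. Moreover $\int_{|x|<1/2}|\partial_1T_fu_k|^p\dd x$ tends to the volume of the ball $|x|<1/2$, so $T_f$ is discontinuous at $0$. For an earlier discontinuous operator, generated by a Lipschitz function of two variables, see \cite{H}.

\medskip
{\em 2- For $p=n$, acting does not imply boundedness.} Let $N_k:=\lceil k^{n'}\rceil$ and
\[f(x,t):=\zeta_0(x)\sum_{k\ge1}\phi(t-k)\sin(4^{N_k}x_1).\]
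Then $\partial_tf$ is bounded, and $|f|^n+|\nabla_xf|^n\le c\,w(t)$ for a suitable $a$. So $T_f$ acts on $W^1_n$. By (\ref{cut}), the sequence $v_k:=(k+3/2)\zeta_{N_k}$ is bounded. Integration over the ball $|x|<2^{-N_k-1}$ gives $\|\partial_1T_fv_k\|_n\ge c\,2^{N_k}$.

\medskip
{\em 3- For $p>n$, boundedness has to be assumed.} This example is in the spirit of those known in H\"older spaces, see \cite[chap.~7]{AZ}. Choose $\varepsilon_k\in(0,1/2)$ with $2^k\varepsilon_k^{1-(n/p)}\to0$, and put
\[f(x,t):=\sum_{k\geq1}k\,\varepsilon_k^{-n/p}\,\zeta_0(x/\varepsilon_k)\,\phi(2^kt).\]
A function $u\in W^1_p$ is H\"older continuous of order $1-(n/p)$. If its graph met the supports of infinitely many terms, we would have $u(0)=0$, and $2^{-k}\le c\,\varepsilon_k^{1-(n/p)}$ for infinitely many $k$. This is impossible, so $T_f$ acts on $W^1_p$. But $\|T_fu_k\|_p\ge c\,k$, so $T_f$ is unbounded on every neighborhood of $0$.

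\section*{Conclusion}

The following questions are left open.

1- {\em The remaining first order cases.} For $q=1<p$, our proof shows that the conditions of Theorem \ref{main} are still necessary, but as sufficient conditions they only yield $T_fu\in BV(\Omega)$. We have not treated $p=1$, nor the unbounded operators for $p>n$.

2- {\em Higher and fractional orders.} For $2\le m<n/p$, Theorem \ref{local} describes all local mappings of $W^m_p$ to itself, except for $m=2$, $p=1$. In that case, and for $m\ge\max(2,n/p)$, we know of no acting criterion when $f$ depends on $x$: the level set argument of Proposition \ref{dual} is tied to first order derivatives. For $W^s_p$ with $0<s<1$, one may look for a nonlocal form of (\ref{HJ}).

3- {\em Vector valued functions $u$.} A relaxation gap can occur when the domain and the range both have dimension at least $2$, see \cite{KR}. It is not clear whether a condition like (\ref{HJ}) remains necessary in that setting.

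\end{document}
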